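\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Feg}{Feg}
\DeclareMathOperator{\Fr}{Fr}

\title[Asymptotic Hecke categories and the exotic Fourier transform]{Centers of asymptotic Hecke categories and the exotic Fourier transform}
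\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lusztig conjectured that, for a two-sided cell in a non-crystallographic finite Coxeter group, the $S$-matrix of the Drinfeld center of the asymptotic Hecke category is the Fourier matrix of the corresponding family of unipotent characters. Rogel and Thiel proved this for dihedral groups and for some cells of $H_3$ and $H_4$.

We prove the conjecture for all cells. In particular, the center attached to the middle cell of $H_4$ has $74$ simple objects and realizes Malle's exotic Fourier matrix. In types $H_3$ and $H_4$ we also show that the twists are the Frobenius eigenvalues. The ingredients are the unitarity of asymptotic Hecke categories, a constraint on twists coming from periodic braids, and a uniqueness theorem for modular data.
\end{abstract}

\maketitle

\section{Introduction}

The unipotent characters of a split finite reductive group are governed by its Weyl group $W$. They fall into families indexed by the two-sided cells of $W$. Each family carries degree polynomials, eigenvalues of Frobenius, and a Fourier matrix which turns fake degrees into degrees.

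No reductive group has a Weyl group of type $H_3$, $H_4$, or $I_2(m)$ with $m=5$ or $m\geq7$. Nevertheless, Lusztig \cite{Lu93,Lu94}, Brou\'e--Malle \cite{BM93} and Malle \cite{Ma94} found data with the same formal properties for these groups. The most intricate piece is Malle's matrix of size $74$, which belongs to the middle cell of $H_4$, the one of $a$-value $6$. This paper shows that all these matrices come from Soergel bimodules.

\subsection{The conjecture and its background}

To a two-sided cell $c$ in a finite Coxeter group $W$, Lusztig \cite[\S10]{Lu15} attached a semisimple monoidal category $\cH_W^c$, the \emph{asymptotic Hecke category}. Elias and Williamson \cite{EW21} proved that it is rigid and pivotal. Its Drinfeld center $\mathcal{U}_W^c=\cZ(\cH_W^c)$ is a modular tensor category. For Weyl groups it is a category of unipotent character sheaves \cite{BFO12,Lu15}.

\begin{conjecture}[Lusztig {\cite[\S10]{Lu15}}]\label{conj}
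For non-crystallographic $W$, the $S$-matrix of $\mathcal{U}_W^c$ is the Fourier matrix $F_W^c$ of the family attached to $c$.
\end{conjecture}

Two conventions have to be fixed. We normalize $S$ to be unitary, and we use the spherical structure with positive dimensions (see Theorem~\ref{thm:unitary} and Remark~\ref{rem:pivotal}). Fourier matrices are tabulated either with or without the involution $\Delta$ of complex conjugation on unipotent characters. We take the version with $(F_W^c\Fr)^3=1$, where $\Fr$ is the diagonal matrix of Frobenius eigenvalues. This is $\Delta\mathbf{M}$ if $\mathbf M$ is the matrix of \cite{GM03,Mar13}.

Rogel and Thiel \cite{RT} proved Conjecture~\ref{conj} for dihedral groups and for some cells of $H_3$ and $H_4$. For each remaining cell other than the middle one they were left with two candidates. Elias, Rogel and Tubbenhauer \cite{ERT} developed methods for computing dimensions. They announce a computer-assisted identification of the categories for all cells except the middle cell and three further cells of $H_4$. For the middle cell they announce the dimensions and fusion subcategories, but not the center.

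\subsection{Results in this paper}

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} holds for every two-sided cell of every irreducible non-crystallographic finite Coxeter group. In types $H_3$ and $H_4$, the bijection between simple objects and unipotent characters can be chosen so that it also matches twists with Frobenius eigenvalues.
\end{theorem}

So Malle's matrix is the $S$-matrix of a unitary modular tensor category. We determine the modular data of this category, but we do not compute its associator.

In Section~\ref{sec:cat} we deduce from the relative Hodge--Riemann relations that $\cH_W^c$ is unitary, and we compute a sign which decides the exceptional cells. That these relations control the signs of dimensions is also observed in \cite{ERT}. For the exceptional cells of $E_7$ and $E_8$ the corresponding sign is due to Ostrik \cite{Os14}. We then lift Lusztig's homomorphism to a monoidal functor. The Duflo coalgebra behind this functor is studied in \cite{MMMTZ}, and Reeves \cite{Re26} has a related categorification for Weyl groups.

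In Section~\ref{sec:center} we show that roots of the full twist braid restrict the twists in $\mathcal{U}_W^c$. The model for this is the description of Frobenius eigenvalues on Deligne--Lusztig varieties of regular elements \cite{BM97}.

In Section~\ref{sec:data} we prove that a short list of properties determines a unique modular datum. Reading off objects from integral vectors of small norm is Lusztig's method for unipotent characters. See \cite{GaM17} for another case where modular data are recovered from partial information.

In Section~\ref{sec:h34} we settle the small cells, and we check the listed properties both for the center and for Malle's matrix. Published tables enter in two places: the character data of $H_4$ in Section~\ref{sub:chars}, and the properties of the Lusztig--Malle data quoted in Section~\ref{sub:malle}. No further machine computation is needed.

\section{The asymptotic Hecke category}\label{sec:cat}

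We recall the asymptotic algebra and its categorification, prove unitarity, and relate the category to the full Hecke category. Throughout, $W$ is finite and $c$ is a two-sided cell with $a$-value $a$.

\subsection{The asymptotic Hecke algebra}

The Hecke algebra has standard basis $\delta_w$ and Kazhdan--Lusztig basis $b_w$, with $b_s=\delta_s+v$ and $b_xb_y=\sum_zh_{x,y,z}b_z$. Let $J_c$ be the asymptotic algebra, with basis $(j_x)_{x\in c}$. We use the following facts from \cite{Lu14}.

There is a homomorphism $\psi(b_w)=\sum_{d,z\in c}h_{w,d,z}j_z$ to $J_c[v^{\pm1}]$, where $d$ runs over Duflo involutions. At $v=1$ it identifies the simple $J_c$-modules with a family $\cF$ of irreducible representations of $W$. We write $\chi_E$ for both characters of $E\in\cF$. They are real, and $\chi_E(j_x)=\chi_E(j_{x^{-1}})$.

The standard trace of $J_c$ is $\sum_E\chi_E/f_E$, where $1/f_E$ is the coefficient of $q^a$ in the generic degree of $E$. If $\Gamma\subset c$ is a left cell with Duflo involution $d$, then $\chi_E(j_d)$ is the multiplicity of $E$ in the cell representation of $\Gamma$.

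\subsection{Unitarity}

Let $\cH_W$ be the category of Soergel bimodules, with unit $R$. It is defined over $\mathbb{R}$, and we extend scalars to $\mathbb{C}$. Let $\cQ$ be its quotient by the ideal generated by the $B_x$ with $x<_Jc$. Let $\cM\subset\cQ$ consist of sums of shifts of the $B_x$ with $x\in c$. We write tensor products in $\cQ$ by juxtaposition, and $\Hom^k$ denotes morphisms of degree $k$ in $\cQ$.

The category $\cC=\cH_W^c$ consists of the unshifted sums of the $B_x$, $x\in c$. Its structure is as follows \cite[\S5]{EW21}.
\begin{itemize}
\item A map $\iota\colon U\star V\to UV$ of degree $-a$ identifies $\Hom_\cC(-,U\star V)$ with $\Hom^{-a}(-,UV)$. The associator identifies both bracketings of $U\star V\star V'$ with the object representing $\Hom^{-2a}(-,UVV')$.
\item For $x\in c$, the space $\Hom^k(B_x,R)$ vanishes if $k<a$. For $k=a$ it is a line if $x$ is a Duflo involution, and zero otherwise. This gives a map $\kappa$ of degree $a$ from $\one=\bigoplus_dB_d$ to $R$. The unit constraints are given by $(\kappa\otimes1)\iota$ and $(1\otimes\kappa)\iota$.
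\item $\cC$ is an indecomposable multifusion category with Grothendieck ring $J_c$.
\end{itemize}
For a left cell $\Gamma$, the $H$-cell $h=\Gamma\cap\Gamma^{-1}$ gives a fusion category $\cH_W^h=B_d\star\cC\star B_d$ which has the same center as $\cC$; see \cite[\S3]{RT}.

Write $f^*$ for the adjoint of $f$ with respect to the intersection forms. Let $\eta$ be multiplication by a fixed dominant regular linear form between two tensor factors. The real form of $\Hom^{-a}(B_z,B_xB_y)$ is the lowest multiplicity space, so all its vectors are primitive. The relative Hodge--Riemann relations \cite[Theorem 3.3]{EW21} therefore say:
\begin{equation}\label{eq:HR}
\text{the form }(u,u')=u^*\eta^au'\text{ is definite of sign }(-1)^{(\ell(x)+\ell(y)-\ell(z)-a)/2}.
\end{equation}

\begin{theorem}\label{thm:unitary}
The category $\cC$ is unitary. In particular, each $\cH_W^h$ has a spherical structure whose dimensions are the Frobenius--Perron dimensions.
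\end{theorem}

\begin{proof}
On $\Hom^{-2a}(B_w,B_xB_yB_z)$ consider the form $u^*\eta_1^a\eta_2^au'$, where $\eta_1,\eta_2$ act in the two gaps. The operator $\eta_2$ commutes with morphisms on the first two factors, and $\eta_1$ with morphisms on the last two. Hence, for either bracketing, this form is an orthogonal sum of tensor products of the forms \eqref{eq:HR}.

Every summand has sign $(-1)^{(\ell(x)+\ell(y)+\ell(z)-\ell(w)-2a)/2}$, whatever the bracketing and the intermediate object. If we multiply each form \eqref{eq:HR} by its sign, all forms become positive definite and the associator remains an isometry. So it is given by orthogonal matrices in orthonormal bases.
\end{proof}

\begin{proposition}\label{prop:sign}
Suppose that $x\in h$ is an involution with $B_x\star B_x\simeq B_d$. Then the associator on $(B_x,B_x,B_x)$ has sign $(-1)^{\ell(x)-\ell(d)}$.
\end{proposition}

\begin{proof}
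We work over $\mathbb{R}$. Let $u$ span $\Hom^{-a}(B_d,B_xB_x)$. Normalize $\iota_l\colon B_x\to B_dB_x$ and $\iota_r\colon B_x\to B_xB_d$ by $(\kappa\otimes1)\iota_l=(1\otimes\kappa)\iota_r=1$. The associator is the scalar $\alpha$ with
\begin{equation}\label{eq:assoc}
(u\otimes1)\iota_l=\alpha\,(1\otimes u)\iota_r .
\end{equation}
For degree reasons, every degree zero map $B_xB_x\to R$ factors through $\kappa$. So $e=\kappa u^*$ spans the line $\Hom^0(B_xB_x,R)$, which is the same in $\cQ$ and in $\cH_W$. Define $\lambda\in\mathbb{R}$ by $(e\otimes1)(1\otimes e^*)=\lambda$. Taking adjoints gives $(1\otimes e)(e^*\otimes1)=\lambda$.

The map $p=(e\otimes1)(1\otimes u)$ satisfies $(1\otimes\kappa)p^*=\lambda$, so $p=\lambda\iota_r^*$. Composing \eqref{eq:assoc} with $e\eta^a\otimes1$ now gives $(u,u)=\alpha\lambda(\iota_r,\iota_r)$. By \eqref{eq:HR}, it remains to show that $\lambda>0$.

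Extend scalars to the fraction field of $R$. Then $B_x$ is an orthogonal sum of isotypic components, and the standard bimodule twisted by $x$ occurs once. Let $b$ generate it, and put $N=\langle b,b\rangle$ and $k=e(b\otimes b)$. Both are non-zero, as both pairings are perfect. We have $\langle b\otimes b,b\otimes b\rangle=N\,x(N)$. Evaluating the zigzag on $b$ gives $\lambda=r\,x(r)$, where $r=k/N$ is a real rational function.

Let $\mathfrak h^{\pm}$ be the eigenspaces of $x$ in the reflection representation. On $\mathfrak h^+\oplus i\mathfrak h^-$ the element $x$ acts as complex conjugation. At a generic point of this space we get $\lambda=|r|^2>0$.
\end{proof}

\subsection{Categorifying Lusztig's homomorphism}

Let $\widehat\cC$ be the category of graded objects $\bigoplus_kV_k\langle k\rangle$, with $V_k\in\cC$ and $V_k=0$ for $k\ll0$. Put $\Theta(V\langle k\rangle)=V(-a-k)\in\cM$. With this shift, $\iota$ and $\kappa$ have degree zero and make $\Theta$ an oplax monoidal functor.

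Each $N\in\cM$ has a functorial split perverse filtration by subobjects $N_{\le k}$, with subquotients $\Theta((\gr_kN)\langle k\rangle)$. We call the objects $\gr_kN\in\cC$ the \emph{layers} of $N$. The layers of $\Theta U\,\Theta V$ lie in degrees $\geq0$, and the one in degree $0$ is $U\star V$.

\begin{lemma}\label{lem:layers}
For $B\in\cQ$ and $V\in\cC$, the map $1\otimes\iota$ induces natural isomorphisms $\gr_k(B\,\Theta V)\simeq\gr_k(B\,\Theta\one)\star V$. The mirror statement holds for $\Theta V\,B$.
\end{lemma}

\begin{proof}
Put $G_k(V)=\gr_k(B\,\Theta V)$. The quotient of $B\,\Theta V\,\Theta V'$ by $(B\,\Theta V)_{\le k}\,\Theta V'$ has layers only in degrees $>k$. So $1\otimes\iota$ sends $(B\,\Theta(V\star V'))_{\le k}$ into this subobject. We obtain maps $G_k(V\star V')\to G_k(V)\star V'$, which are coassociative and counital because $\iota$ is. An oplax module functor over a rigid monoidal category is strong \cite[Lemma 2.10]{DSS19}.
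\end{proof}

Define $\Psi\colon\cQ\to\widehat\cC$ by $\Hom(U,\Psi(B))=\Hom^0(\Theta U,B)$. This functor is lax monoidal, with product $f\cdot f'=(f\otimes f')\iota$. So $A=\Psi(R)$ is an algebra, with $A_0=\one$ and $A_k=0$ for $k<0$, and each $\Psi(B)$ is an $A$-bimodule.

\begin{proposition}\label{prop:Psi}
Let $B,B'\in\cQ$. Let $B^\vee$ be the dual of $B$, and let $U=\bigoplus_k\gr_k(B\,\Theta\one)\langle k\rangle$.
\begin{enumerate}
\item $\Psi(B^\vee)\simeq U^*\star A$ as a right module, and $[U]=\psi([B])$ at $v=1$. The bimodule $\Psi(B^\vee)$ is also free as a left module.
\item The product $\Psi(B^\vee)\otimes_A\Psi(B')\to\Psi(B^\vee B')$ is an isomorphism.
\item The degree zero endomorphisms of the bimodule $A$ are scalars.
\end{enumerate}
\end{proposition}

\begin{proof}
Filter $\Hom^\bullet(\Theta V,B^\vee B')=\Hom^\bullet(B\,\Theta V,B')$ using the perverse filtration of $B\,\Theta V$. By Lemma~\ref{lem:layers}, this filters $\Psi(B^\vee B')$ with associated graded object $U^*\star\Psi(B')$.

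The product $\Psi(B^\vee)\star\Psi(B')\to\Psi(B^\vee B')$ respects the filtrations. On associated graded objects it is the action map $U^*\star A\star\Psi(B')\to U^*\star\Psi(B')$. Lift $U^*\star A_0$ to $\Psi(B^\vee)$. Then $U^*\star\Psi(B')\to\Psi(B^\vee B')$ is an isomorphism for every $B'$. Together with its mirror image and the definition of $\psi$, this gives (1) and (2).

An endomorphism as in (3) is an element of $\operatorname{End}(\one)$ commuting with $A$. We may view it as a function on the right cells in $c$. Let $x,y$ be joined by an edge in the $W$-graph of a left cell. There is a non-zero map $B_x\to B_y$ of degree one, and for degree reasons it survives in $\cQ$. Hence $\Hom^\bullet(B_xB_{y^{-1}},R)\neq0$, and the function agrees on the right cells of $x$ and $y$. The graph is connected and meets every right cell in $c$, so the function is constant.
\end{proof}

\section{The center of the asymptotic Hecke category}\label{sec:center}

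Let $S$ and $T=\operatorname{diag}(\theta_X)$ be the modular data of $\cZ(\cC)$, with $(ST)^3=S^2$. We index the unit object by $0$. We first describe the columns of $S$ indexed by $\cF$, and then bring in the braid group.

\subsection{Principal objects}

Induction to the center followed by the forgetful functor sends $j_x$ to $\sum_yj_yj_xj_{y^{-1}}$. These elements span the center of $J_c\otimes\mathbb{C}$. So distinct $E\in\cF$ give distinct characters of the fusion ring of $\cZ(\cC)$. Each has the form $X\mapsto S_{X,X_E}/S_{0,X_E}$ for a unique simple object $X_E$. We abbreviate $X_E$ to $E$ and call these objects \emph{principal}.

Apply \cite[Theorem 2.13]{Os15} to the categories $\cH_W^h$. It says that the object induced from $B_d$ is $\bigoplus_EX_E^{\oplus\chi_E(j_d)}$, and that $S_{0,E}=1/f_E$. Its summands have twist $1$. The unit corresponds to an $E$ with maximal $f_E$, since all dimensions are at least $1$.

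The class of $X$ acts on $E$ by $f_ES_{X,E}$. Applying the standard trace gives
\begin{equation}\label{eq:mult}
[X:B_x]=\sum_{E\in\cF}S_{X,E}\,\chi_E(j_x).
\end{equation}

\subsection{The half twist and the full twist}

Assume from now on that $w_0=-1$. For a braid $\beta$, let $K_\beta\in K^b(\cH_W)$ be its Rouquier complex \cite{Rou06}. Let $\pi$ be the full twist, so that $K_\pi=K_{w_0}K_{w_0}$.

A \emph{half-braiding} on a complex $K$ is a family of isomorphisms $\gamma_B\colon KB\to BK$, for $B\in\cH_W$, which is multiplicative in $B$ and natural for maps of degree zero. The next lemma is a form of the centrality results in \cite{EH24}.

\begin{lemma}\label{lem:central}
The complex $K_{w_0}$ has a half-braiding. The complex $K_\pi$ has one which is natural for maps of all degrees.
\end{lemma}

\begin{proof}
Conjugation $\tau$ by $K_{w_0}$ fixes each $K_s$. It therefore fixes $B_s$, which is the cone of the unique non-zero map $R(1)[-1]\to K_s$ up to scalar. It acts on $R=\operatorname{End}^\bullet(R)$ by $w_0=-1$.

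Morphisms are generated by dots, trivalent vertices and $2m$-valent vertices \cite{EW16}. Each of these spans its morphism space in its degree, so $\tau$ rescales it. The two dots compose to a root. After rescaling the isomorphism $\tau B_s\simeq B_s$, we may thus assume that $\tau$ multiplies both dots by $i$. The unit relation shows that $\tau$ multiplies trivalent vertices by $i^{-1}$. The relation for a dot on a $2m$-valent vertex shows that $\tau$ fixes that vertex.

So $\tau$ multiplies maps of degree $k$ by $i^k$. For maps of degree zero between shifted objects, a power of $i$ on each shift absorbs this factor. This proves the first claim.

The functor $\tau^2$ multiplies maps of degree $k$ by $(-1)^k$. The sign $(-1)^m$ on Bott--Samelson bimodules of length $m$ absorbs this in all degrees.
\end{proof}

These half-braidings descend to $\cQ$. For $K_{w_0}$, the following proposition categorifies a theorem of Mathas \cite{Mat96}; compare \cite{BFO12} for Weyl groups.

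\begin{proposition}\label{prop:invertible}
Let $K\in K^b(\cQ)$ be invertible, with a half-braiding $\gamma$. Then there are integers $n,p$ and an invertible object $Y\in\cZ(\cC)$ with $K\,\Theta\one\simeq\Theta(Y\langle p\rangle)[n]$.

If $\gamma$ is natural in all degrees and $Y$ is the unit of $\cZ(\cC)$, then $\Psi(K)\simeq A\langle p\rangle[n]$ in the derived category of $A$-bimodules.
\end{proposition}

\begin{proof}
The functors $\gr_k$ extend to $K^b(\cM)$, and together they detect isomorphisms. Let $Y$ be the lowest non-zero layer of $K\,\Theta\one$, in degree $p$. It is an object of $\cC$ with a homological grading. Lemma~\ref{lem:layers} and $\gamma$ give $Y\star V\simeq V\star Y$ for all $V$. So $Y$ lies in the diagonal components of $\cC$ and is non-zero in each of them.

Define $Y'$ and $p'$ in the same way for $K^{-1}$. Compare lowest layers in
\[
(K\,\Theta\one)(K^{-1}\Theta\one)\simeq\Theta\one\,\Theta\one .
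\]
This gives $p+p'=0$ and $Y\star Y'\simeq\one$. Hence $Y$ is invertible, and it sits in a single homological degree because it commutes with all $V$. Taking duals shows that the highest layer of $K\,\Theta\one$ is in degree $-p'=p$. So there is only one layer, and we omit the shifts from now on.

Let $z$ be the composite of $\Theta Y\simeq K\,\Theta\one$ with $1\otimes\kappa$. By Lemma~\ref{lem:layers}, the maps
\[
(z\otimes1)\iota\colon\Theta(Y\star V)\to K\,\Theta V,\qquad(1\otimes z)\iota\colon\Theta(V\star Y)\to\Theta V\,K
\]
are isomorphisms. For the second one we use $(\kappa\otimes1)\gamma=1\otimes\kappa$. They transport $\gamma_{\Theta V}$ to natural isomorphisms $e_V\colon Y\star V\to V\star Y$. These form a half-braiding, since $\gamma$ is multiplicative and $\iota$ is coassociative.

For $f\in\Hom^\bullet(\Theta V,R)$ we have $z\cdot f=(1\otimes f)(z\otimes1)\iota$. As $K$ is invertible, it follows that $\Psi(K)$ has a single cohomology object, which is freely generated by $z$ as a right module. If $\gamma$ is natural for $f$, then $z\cdot f=(f\cdot z)\circ\Theta(e_V)$. When $(Y,e)$ is trivial, the two actions on $z$ therefore agree.
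\end{proof}

\subsection{Periodic braids}

\begin{theorem}\label{thm:periodic}
Suppose that $w_0=-1$ and that $f_E$ is maximal for only one $E\in\cF$. Let $\beta$ be a braid with image $w\in W$, such that $\beta^m$ is a power of $\pi$. Then $\theta_X^m$ has the same value for all simple objects $X\in\cZ(\cC)$ with
\[
\sum_{E\in\cF}S_{X,E}\,\chi_E(w)\neq0 .
\]
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:invertible} to $K_\pi$. At $v=1$ we have $\psi([K_\pi])=1$, so $Y$ has underlying object $\one$. Thus $Y$ is principal and has dimension one. By hypothesis it is the unit. By Proposition~\ref{prop:Psi}, the complex $M=\Psi(K_\beta)$ is invertible, and its tensor power $M^m$ over $A$ is isomorphic to a shift $A'$ of $A$.

Fix $X$ and put $t(V)=\Hom_\cC(X,V)$. The half-braiding of $X$ and the pivotal structure give natural rotations $\rho_{U,V}\colon t(U\star V)\to t(V\star U)$, as in \cite{NS07}. They satisfy
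\begin{equation}\label{eq:rot}
\rho_{U\star U',V}=\rho_{U',V\star U}\,\rho_{U,U'\star V},\qquad\rho_{\one,V}=1,\qquad\rho_{V,\one}=\theta,
\end{equation}
where $\theta$ is $\theta_X$ or $\theta_X^{-1}$ according to the direction of rotation.

We pass to Hochschild homology; compare \cite{PS13}. For a bimodule $P$, let $t_A(P)$ be the coequalizer of two maps $t(A\star P)\to t(P)$: the left action, and the rotation followed by the right action. By \eqref{eq:rot}, rotation descends to isomorphisms $t_A(P\otimes_AP')\simeq t_A(P'\otimes_AP)$. These again satisfy \eqref{eq:rot}, with $A$ in place of $\one$.

Tensor products of projective bimodules are projective. So the same holds for the left derived functor $L$ of $t_A$ and the derived tensor product.

Write $A=\one\oplus A_+$. For a bimodule $P$, the bar resolution computes $L(P)$ by a complex with terms $t(P\star A_+^{\star k})$. This complex is finite-dimensional in each internal degree, and its Euler characteristic is $t([P][A]^{-1})$. By Proposition~\ref{prop:Psi}(1) and \eqref{eq:mult}, the Euler characteristic of $L(M)$ is a Laurent polynomial whose value at $v=1$ is $\sum_ES_{X,E}\chi_E(w)$. If this is non-zero, then $L(M^{m+1})$, which is a shift of $L(M)$, is non-zero.

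Let $r=\rho_{M,M^m}$ act on $L(M^{m+1})$. By \eqref{eq:rot} we have $r^{m+1}=\theta$ and $r^m=\rho_{M^m,M}$. By naturality and $\rho_{A,M}=1$, the map $r^m$ is induced by the automorphism
\[
M^m\otimes_AM\simeq A'\otimes_AM\simeq M\otimes_AA'\simeq M\otimes_AM^m
\]
of the invertible object $M^{m+1}$. By Proposition~\ref{prop:Psi}(3) this automorphism is a scalar $\lambda$, and it does not involve $X$. Hence $\theta^m=r^{m(m+1)}=\lambda^{m+1}$.
\end{proof}

\section{Modular data for the middle cell of $H_4$}\label{sec:data}

This section uses no categories. We list four properties of a modular datum and determine the datum from them. Put $\ph=(1+\sqrt5)/2$, $\omega=e^{2\pi i/3}$, $\zeta=e^{2\pi i/5}$ and $\xi=e^{2\pi i/15}$. A prime denotes Galois conjugation $\sqrt5\mapsto-\sqrt5$ on numbers, on characters, and on the vectors $x_m$ below.

\subsection{The characters of the middle cell}\label{sub:chars}

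The rotation subgroup of $W=W(H_4)$ is $(G\times G)/{\pm1}$, where $G\subset\mathrm{SU}(2)$ is the binary icosahedral group. The irreducible representations of $G$ are the even ones $1,3,3',4,5$ and the odd ones $2,2',\tilde4,6$. Here $2$ is the natural representation and $3$ is its symmetric square.

The family $\cF$ of the middle cell consists of the sixteen representations $[ij]$ induced from $i\otimes j$, where $i\neq j$ have the same parity. The element $w_0$ acts on $E=[ij]$ by this parity, which we denote by $\eps(E)=\pm1$.

We use $\cF$ as an orthonormal basis and name vectors by dimension, with $e$ for even and $o$ for odd. For the five $E$ in Table~\ref{tab:chars} with $E'\ne E$, the plain symbol is $E+E'$ and the barred symbol is $E-E'$. For example, $e_6=[13]+[13']$ and $\bar e_6=[13]-[13']$. We call the plain vectors \emph{symmetric} and the barred ones \emph{antisymmetric}.

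The constants $f_E$ are from \cite{AL82}, and $f_{E'}=f_E'$. The largest is $120\ph^6$, attained only by the special representation $[3'4]$. The vectors $L_1,L_2,L_3$ are the three left cell representations \cite{Al87}, of dimensions $326$, $392$ and $436$.

\begin{table}[ht]
\small
\[
\begin{array}{c|c|ccccccc|cccc}
E&&[13]&[14]&[15]&[33']&[34]&[35]&[45]&[22']&[2\tilde4]&[26]&[\tilde46]\\
f_E&&30\ph^2&8&10&10&120\ph^{-6}&30\ph^{-2}&40&10&20&30\ph^{-4}&12\\
&\text{traces}&e_6&e_8&e_{10}&e_{18}&e_{24}&e_{30}&e_{40}&o_8&o_{16}&o_{24}&o_{48}\\\hline
L_1&&0&1&0&1&1&1&1&1&0&1&2\\
L_2&&0&0&1&1&1&1&2&0&1&1&2\\
L_3&&1&0&0&0&1&2&2&0&1&1&2\\\hline
x_1&(2,2)&6&8&10&18&24&30&40&8&16&24&48\\
x_4&(2,0)&2&4&6&-6&-4&-2&4&0&0&0&0\\
x_6&(2,1)&3&5&4&0&3&-3&1&4&2&6&-6\\
x_{12}&(1,0)&-1&1&0&0&-1&1&1&0&0&0&0\\
x_{10}+x_{10}'&(2,\ph)&7&6&10&6&-2&5&-10&4&8&2&4\\
x_{20}+x_{20}'&(\ph,0)&-1&-2&2&-2&2&1&-2&0&0&0&0\\
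x_{15}+x_{15}'&(\ph,1)&1&0&-2&0&1&-1&2&2&1&-2&2
\end{array}
\]
\caption{The middle family of $H_4$.}\label{tab:chars}
\end{table}

For $w\in W$ put $x_w=\sum_{E\in\cF}\chi_E(w)E$. This vanishes outside the rotation subgroup. For $w=(g_1,g_2)$, the coefficient of $[ij]$ is $\chi_i(g_1)\chi_j(g_2)+\chi_j(g_1)\chi_i(g_2)$. We write $x_m$ for the vector of the regular element of order $m$ whose components have the traces shown in Table~\ref{tab:chars}. The antisymmetric parts are
\begin{align*}
x_{10}-x_{10}'&=\sqrt5\,(\bar e_6+4\bar e_{24}+5\bar e_{30}+4\bar o_{16}+6\bar o_{24}),\\
x_{20}-x_{20}'&=\sqrt5\,(\bar e_6+\bar e_{30}),\\
x_{15}-x_{15}'&=\sqrt5\,(\bar e_6+\bar e_{24}-\bar e_{30}-\bar o_{16}).
\end{align*}
Together with their Galois conjugates and the vectors $x_{w_0w}=\eps x_w$, these account for the sixteen regular classes. The vectors $\eps x_1,\eps x_6,\eps x_{10},\eps x_{15}$ belong to elements of orders $2,3,5,30$. Row reduction, done separately for each parity and symmetry type, shows that \emph{the sixteen regular vectors form a basis}.

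Finally, put
\[
n=\bar e_6-\bar e_{24}+\bar o_{16}-\bar o_{24}.
\]

\subsection{The uniqueness theorem}

A \emph{modular datum} consists of a finite set $\cX$ of objects with a unit $0$ and two matrices $S,T$ indexed by $\cX$. We require that $S$ is symmetric and unitary, that $S_{0,X}>0$, that $S^2$ is a permutation matrix, and that the Verlinde numbers are non-negative integers. We also require that $T=\operatorname{diag}(\theta_X)$ has finite order, with $\theta_0=1$ and $(ST)^3=S^2$.

We view $\cX$ as an orthonormal basis for a bilinear form $\langle\,,\rangle$. A vector $y$ has \emph{level} $m$ if $Sy$ is supported on objects with $\theta_X^m=1$.

\begin{definition}\label{def:datum}
An \emph{$H_4$-datum} is a modular datum with $\cF\subset\cX$ and unit $[3'4]$ such that:
\begin{itemize}
\item[(A1)] $\theta_E=1$ and $S_{0,E}=1/f_E$ for $E\in\cF$, and $SL_j=L_j$ for $j=1,2,3$.
\item[(A2)] If $w$ is regular of order $m$, then $Sx_w$ has integer entries and $x_w$ has level $m$.
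\item[(A3)] $Sn$ is supported on objects of twist $1$ or $\zeta^{\pm2}$.
\item[(A4)] There is an object $g$ with $S_{g,E}=\eps(E)S_{0,E}$ for all $E\in\cF$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:unique}
In an $H_4$-datum, either some object has twist $i$, or $\sum_X\theta_X^2S_{0,X}^2=(7+\sqrt5)/30$.

Any two $H_4$-data of the first kind agree up to relabelling the objects outside $\cF$. Such a datum has $74$ objects, its matrix $S$ is real, and its twists and first row are as follows.
\[
\begin{array}{c|c|l}
\theta&\text{objects for each }\theta&\text{values of }S_{0,X}\\\hline
1&21&1/f_E\ (E\in\cF),\ \ph^{\pm6}/120,\ 1/8,\ 1/40,\ 1/60\\
-1&7&\ph^{\pm4}/30,\ 1/10,\ 1/12,\ 1/20,\ 1/20,\ 1/60\\
\pm i&1&1/4\\
\omega^{\pm1}&3&\sqrt5/30,\ \sqrt5/30,\ 1/6\\
-\omega^{\pm1}&1&1/6\\
\zeta^{\pm1}&6&\ph^{\pm2}/30\text{ twice},\ \ph^{\pm1}/10\\
\zeta^{\pm2}&6&\ph^{\pm1}/10\text{ three times}\\
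-\zeta^{\pm1},\,-\zeta^{\pm2}&2&\ph^{\pm1}/10\\
\xi^{\pm2},\,\xi^{\pm7}&1&\sqrt5/15
\end{array}
\]
\end{theorem}

The proof occupies the rest of this section. By (A2) and the basis property,
\begin{equation}\label{eq:galois}
S_{X,E}\in\mathbb{Q}(\sqrt5)\quad\text{and}\quad(S_{X,E})'=S_{X,E'}\qquad(X\in\cX,\ E\in\cF).
\end{equation}
In the same way, every twist has order dividing $60$.

\subsection{The invertible object}

Since $S_{0,g}=S_{0,0}$, fusion with $g$ permutes $\cX$. Put $\eps(X)=S_{g,X}/S_{0,X}$. The Verlinde and balancing formulas give
\[
S_{gX,Y}=\eps(Y)S_{X,Y},\qquad\theta_{gX}=\theta_g\,\eps(X)^{\pm1}\theta_X .
\]

\begin{lemma}\label{lem:g}
The object $g^2$ is the unit and $\theta_g=1$. We have $ge_{10}=e_{18}$, $ge_6=e_{30}$ and $g\bar e_6=-\bar e_{30}$. The other ten elements of $\cF$ are moved out of $\cF$.
\end{lemma}

\begin{proof}
We have $(SL_1)_{g^2}=(SL_1)_0=1$, so $g^2\in\cF$. It has dimension one, so it is the unit. Thus $\eps=\pm1$ and, as operators, $gS=S\eps$ and $\eps S=Sg$.

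The vector $L_2-L_3=e_{10}+e_{18}-e_6-e_{30}$ is fixed by $S$ and $\eps$, hence by $g$. So $g$ permutes some objects with $\eps=\theta=1$, and $\theta_g=1$.

Also $\langle L_1,gL_1\rangle=\langle L_1,\eps L_1\rangle=0$. So $g$ moves each constituent of $L_1$ out of $L_1$. As $g$ preserves $S_{0,X}$, the values $f_E$ determine its action on the even elements of $\cF$. It sends the odd ones to objects of twist $-1$.
\end{proof}

We call $X$ \emph{even} or \emph{odd} according to $\eps(X)$. We call the $26$ objects of $\cF\cup g\cF$ \emph{old} and all others \emph{new}. Let $V$ be the real span of the $20$ old objects of twist $1$. For $y\in V$ put
\[
y^\pm=\tfrac14(1\pm g)(1+\eps)y,\qquad y^o=\tfrac12(1-\eps)y .
\]
Then $V=V^+\oplus V^-\oplus V^o$, with summands of dimensions $7,7,6$. The vector $Sy$ is $g$-invariant on even objects and zero on odd objects if $y\in V^+$. It is $g$-invariant on odd objects and zero on even objects if $y\in V^-$. It is $g$-anti-invariant if $y\in V^o$.

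Define a linear map $\sharp\colon V^o\to V^-$ by
\begin{gather*}
o_8^\sharp=e_{18}^-,\qquad o_{16}^\sharp=e_{40}^--e_8^-,\qquad o_{24}^\sharp=e_{30}^-,\qquad 2o_{48}^\sharp=e_8^-+e_{24}^-+e_{40}^-,\\
\bar o_{16}^\sharp=-\bar e_{24}^-,\qquad\bar o_{24}^\sharp=-\bar e_{30}^-,
\end{gather*}
and put $\hat z=z+z^\sharp$. Then $\langle z^\sharp,\tilde z^\sharp\rangle=\frac12\langle z,\tilde z\rangle$ for $z,\tilde z\in V^o$. Moreover $L_j^-=(L_j^o)^\sharp$, and $V^-$ is spanned by $e_8^-$ and the image of $\sharp$. Put
\[
\begin{array}{llll}
v_1=e_8^+,&v_2=e_{18}^+,&v_3=\bar e_{24}^+-\bar e_6^+,&v_4=\bar e_{24}^++\bar e_6^+,\\[2pt]
z_1=o_{48},&z_2=o_8,&z_3=\bar o_{16}-\bar o_{24},&z_4=\bar o_{16}+\bar o_{24}.
\end{array}
\]
The $v_k$ and the $L_j^+$ span $V^+$, and the $z_k$ and the $L_j^o$ span $V^o$.

Let $N$ be the span of all $L_j^+,L_j^-,L_j^o$. By (A1), $SN$ is supported on old objects. Modulo $N$ we have
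\begin{equation}\label{eq:reduce}
e_{30}^+\equiv v_2,\quad e_{40}^+\equiv v_1-v_2,\quad e_{24}^+\equiv-2v_1-v_2,\quad o_{16}\equiv z_2,\quad o_{24}\equiv-2z_1-z_2 .
\end{equation}
Substituting into Table~\ref{tab:chars} gives, modulo $N$,
\begin{equation}\label{eq:vectors}
\begin{aligned}
{}[3'4]&\equiv-e_8-\tfrac12v_2-\tfrac14(v_3+v_4)+\bigl(z_1-\tfrac12z_2+\tfrac14(z_3+z_4)\bigr)^\sharp,\\
x_{12}&\equiv4e_8-6z_1^\sharp,\\
x_{20}&\equiv-4e_8-5z_2^\sharp+\tfrac{\sqrt5}2(z_3-z_4)^\sharp,\\
x_{15}&\equiv-\tfrac52v_2+3\hat z_1+\tfrac52\hat z_2+\tfrac{\sqrt5}4(3v_4-v_3-\hat z_3-\hat z_4).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:levels}
The vectors $v_1$ and $e_8^-$ have level $4$, the vector $\hat z_1$ has level $3$, and $v_4$ has level $15$. The vectors $v_2,v_3,\hat z_2,\hat z_3,\hat z_4$ have level $5$. Moreover, $Sv_3$ and $S\hat z_3$ are supported on twists $1$ and $\zeta^{\pm2}$.
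\end{lemma}

\begin{proof}
The vectors $Sy^+$ and $S(y-y^+)$ involve no twists other than those in $Sy$. So the $L_j^+$ and $L_j-L_j^+$ have level $1$. The $\eps L_j$ have level $2$.

Modulo the $L_j$ and $\eps L_j$ we have $x_4\equiv16e_8$. Thus $e_8$, $ge_8$ and $e_8^\pm$ have level $4$. Modulo the vectors of level $1$ just listed,
\begin{gather*}
\eps x_6\equiv18\hat z_1,\qquad\eps(x_{10}+x_{10}')\equiv40v_2-10\hat z_2,\\
\eps(x_{10}-x_{10}')=\sqrt5\,(4v_3+\hat z_3-5\hat z_4),\qquad n=-v_3+\hat z_3 .
\end{gather*}
Also $(x_{15}-x_{15}')^+=\frac{\sqrt5}2(3v_4-v_3)$. The claims now follow from (A2) and (A3).
\end{proof}

\subsection{The block of old objects}

For $y,\tilde y\in V$ put $s(y,\tilde y)=\langle Sy,\tilde y\rangle$. Unitarity and $STS=T^{-1}ST^{-1}$ give
\begin{equation}\label{eq:gram}
\sum_X(Sy)_X(S\tilde y)_X=\langle y,\tilde y\rangle,\qquad\sum_X\theta_X(Sy)_X(S\tilde y)_X=s(y,\tilde y).
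\end{equation}
In particular, $s(y,\tilde y)=\langle y,\tilde y\rangle$ \emph{if $y$ and $\tilde y$ have coprime levels.}

Let $z\in V^o$. Then $\hat z$ has odd level. If $X$ is odd and $\theta_X$ has odd order, then $S\hat z$ vanishes at $gX$, so
\begin{equation}\label{eq:sharp}
(Sz^\sharp)_X=(Sz)_X .
\end{equation}
If $X$ is odd and neither $\theta_X$ nor $-\theta_X$ has odd order, then both sides vanish.

Define
\[
\Phi=\langle\,,\rangle-s\ \text{ on }V^+,\qquad\Phi=\tfrac12\langle\,,\rangle-s\ \text{ on }V^o .
\]

\begin{lemma}\label{lem:block}
The form $s$ is determined by the axioms. The form $\Phi$ has $N\cap V^+$ and $N\cap V^o$ in its radical. The $v_k$ are pairwise orthogonal for $\Phi$, and so are the $z_k$. We have
\begin{gather*}
\Phi(v_1,v_1)=\tfrac18,\qquad\Phi(z_1,z_1)=\tfrac16,\qquad\Phi(v_2,v_2)=\Phi(z_2,z_2)=\tfrac15,\\
s(v_3,v_3)=s(z_3,z_3)=-\tfrac2{\sqrt5},\qquad s(z_4,z_4)=\tfrac2{\sqrt5},\qquad s(v_4,v_4)=-\tfrac2{3\sqrt5}.
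\end{gather*}
\end{lemma}

\begin{proof}
The only non-zero blocks of $s$ pair $V^+$ with $V^+$, $V^o$ with $V^o$, and $V^-$ with $V^o$. By \eqref{eq:sharp} we have $s(z^\sharp,\tilde z)=s(z,\tilde z)$. Since $e_8^-$ and $\hat z$ have coprime levels,
\begin{equation}\label{eq:e8}
s(e_8^-,z)=\langle e_8^-,z^\sharp\rangle .
\end{equation}
So the third block is determined by the second.

The form $\langle\,,\rangle-s$, evaluated on $\hat z$ and $\hat{\tilde z}$, equals $3\Phi(z,\tilde z)$. Coprimality of levels therefore gives the statement on the radical and $\Phi(v_1,v_2)=\Phi(z_1,z_2)=0$. By \eqref{eq:galois}, symmetric and antisymmetric vectors are orthogonal for $s$.

Let $u(y)=s([3'4],y)$, which is known by (A1). By \eqref{eq:galois}, $s(e_{24},y)=2u(y)$ for symmetric $y$, and $s(\bar e_{24},y)=-2u(y)$ for antisymmetric $y$. Using \eqref{eq:reduce},
\[
-2\Phi(v_1,v_1)=\Phi(e_{24}^+,v_1)=-\tfrac28,\qquad-\Phi(v_2,v_2)=\Phi(e_{24}^+,v_2)=-\tfrac2{10}.
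\]
Next, $e_{24}^-=(2o_{48}-o_{16})^\sharp-2e_8^-$. For symmetric $z\in V^o$, this and \eqref{eq:e8} give
\[
2u(z)=\langle e_{24}^-,z^\sharp\rangle-\Phi(2z_1-z_2,z).
\]
For $z=z_1$ this reads $\frac16=\frac12-2\Phi(z_1,z_1)$. For $z=z_2$ it reads $\frac15=\Phi(z_2,z_2)$.

Now let $y$ be $v_3$ or $\hat z_3$, and let $\tilde y$ be rational and antisymmetric. Let $Q_\theta$ be the contribution of twist $\theta$ to the first sum in \eqref{eq:gram}. By \eqref{eq:galois}, each $Q_\theta$ is rational and $s(y,\tilde y)\in\sqrt5\,\mathbb{Q}$. Only $\theta=1,\zeta^{\pm2}$ occur. This forces $Q_{\zeta^2}=Q_{\zeta^{-2}}=2Q_1$, and so $s(y,\tilde y)=-\langle y,\tilde y\rangle/\sqrt5$. We obtain the values at $v_3$ and $z_3$, and also $s(v_3,v_4)=s(z_3,z_4)=0$.

Finally, $v_4=2\bar e_{24}^+-v_3$ and $z_4=2\bar o_{16}-z_3$. Hence
\[
s(v_4,v_4)=-4u(\bar e_{24}+\bar e_6)=-\tfrac{2\sqrt5}{15},\qquad s(z_4,z_4)=-2s(\bar e_{24},z_4)=4u(z_4)=\tfrac{2\sqrt5}{5}.\qedhere
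\]
\end{proof}

\subsection{The new objects}

Consider the functions $\alpha_k(X)=(Sv_k)_X$ and $\beta_k(X)=(Sz_k)_X$. The \emph{row} of $X$ means its entries in the old columns of $S$. A \emph{sector} is the set of objects of a given parity and twist.

The row of a new even object is determined by the $\alpha_k$ and $\beta_k$. For an odd object with twist of order $3$, $5$ or $15$, the vector $Se_8^-$ vanishes, and by \eqref{eq:sharp} the row is determined by the $\beta_k$.

\begin{lemma}\label{lem:norms}
On each even sector with $\theta\neq1$, the eight functions $\alpha_k,\beta_k$ are pairwise orthogonal. Apart from $\alpha_1$ and $\alpha_4$, their only non-zero squared norms on these sectors are
\[
\begin{array}{c|c|c|c|c}
\text{function}&\beta_1&\alpha_2,\ \beta_2&\alpha_3,\ \beta_3&\beta_4\\\hline
\theta&\omega^{\pm1}&\zeta^{\pm1},\ \zeta^{\pm2}&\zeta^{\pm2}&\zeta^{\pm1}\\
\text{squared norm}&1/18&1/25&4/5&4/5
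\end{array}
\]
On the odd sector with the same twist $\theta\ne1$ of odd order, the $\beta_k$ are orthogonal and have half these squared norms.
\end{lemma}

\begin{proof}
For $y,\tilde y\in V^+$ only even objects contribute to \eqref{eq:gram}. For $z,\tilde z\in V^o$, the even objects contribute $\frac12\langle z,\tilde z\rangle$ to the first sum, because $\langle z,g\tilde z\rangle=0$. They contribute all of $s(z,\tilde z)$ to the second, because odd objects cancel in pairs $X,gX$.

Now apply \eqref{eq:gram} to $\hat z$ and $\hat{\tilde z}$ and use \eqref{eq:sharp}. This shows that the odd objects with twist of odd order contribute $\frac14\langle z,\tilde z\rangle$ and $\frac12s(z,\tilde z)$ to the two sums for $z,\tilde z$. These are half of the even contributions.

Suppose that one of the two functions is supported on $p$-th roots of unity, where $p$ is $3$ or $5$. By \eqref{eq:galois}, the $p$ contributions of the individual twists lie all in $\mathbb{Q}$ or all in $\sqrt5\,\mathbb{Q}$. The only rational relation among the $p$-th roots of unity is that their sum vanishes. So the two sums determine these contributions, and Lemma~\ref{lem:block} gives the stated values.

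The $\alpha_k$ are orthogonal to the $\beta_l$ on each even sector, since they are $g$-invariant and the $\beta_l$ are $g$-anti-invariant. Away from twist $1$, the support of $\alpha_1$ is disjoint from the other supports.
\end{proof}

\begin{lemma}\label{lem:fifteen}
On even sectors with $\theta\neq1$, the squared norm of $\frac{3\sqrt5}4\alpha_4$ is $\frac12$ for $\theta=\omega^{\pm1}$, is $\frac14$ for $\theta=\zeta^{\pm1}$, is $1$ for $\theta=\xi^{\pm2},\xi^{\pm7}$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Call these squared norms $w_\theta$, including $\theta=1$. They vanish unless $\theta^{15}=1$. By \eqref{eq:gram} and Lemma~\ref{lem:block},
\[
\sum w_\theta=\tfrac{45}8,\qquad\sum\theta w_\theta=-\tfrac{3\sqrt5}8 .
\]
The vector $Sx_{15}$ is integral. By \eqref{eq:vectors} and Lemma~\ref{lem:norms}, its squared norm on the even sector $\theta\ne1$ exceeds $w_\theta$ by $\frac12$, $\frac34$, $1$ for $\theta=\omega^{\pm1}$, $\zeta^{\pm1}$, $\zeta^{\pm2}$, and equals $w_\theta$ otherwise.

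So $w_\theta$ has fractional part $\frac12$ for $\omega^{\pm1}$, $\frac14$ for $\zeta^{\pm1}$, and $0$ for all other $\theta\neq1$. It follows that $w_1$ has fractional part $\frac18$. The integer parts $n_\theta\geq0$ therefore satisfy
\[
\sum n_\theta=4,\qquad\sum n_\theta\theta+\zeta+\zeta^{-1}=0 .
\]
A vanishing sum of $15$-th roots of unity is a union of regular triangles and pentagons \cite[Theorem 3.3]{LL00}. This one has six terms, so it consists of the triangles through $\zeta$ and $\zeta^{-1}$. Their other vertices are $\xi^{\pm2}$ and $\xi^{\pm7}$.
\end{proof}

\begin{proposition}\label{prop:objects}
The objects whose twist has odd order greater than one are exactly those in Table~\ref{tab:rows}. Every other object has twist $\pm1$ or $\pm i$, or is the $g$-translate of an odd object in the table.

If no object has twist $i$, then $\sum\theta_X^2S_{0,X}^2=(7+\sqrt5)/30$. Otherwise there are exactly four further new objects: two even ones of twists $\pm i$, and an odd pair $Q,gQ$ of twists $1,-1$. In this case all rows are determined by the axioms.
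\end{proposition}

\begin{table}[ht]
\small
\[
\begin{array}{c|c|l|c}
\text{parity}&\theta&\text{non-zero coordinates}&S_{0,X}\\\hline
\text{even}&\zeta^{\pm1}&\alpha_2=-\frac1{10},\ \alpha_4=\frac r{3\sqrt5},\ \beta_2=\frac{\tilde r}{10},\ \beta_4=-\frac{r\tilde r}{\sqrt5}&(3-r\sqrt5)/60\\[3pt]
\text{even}&\zeta^{\pm2}&\alpha_2=-\frac r{10},\ \alpha_3=-\frac1{\sqrt5},\ \beta_2=\frac{\tilde r}{10},\ \beta_3=-\frac{r\tilde r}{\sqrt5}&(\sqrt5+r)/20\\[3pt]
\text{even}&\omega^{\pm1}&\alpha_4=-\frac2{3\sqrt5},\ \beta_1=\frac r6&\sqrt5/30\\[3pt]
\text{even}&\xi^{\pm2},\xi^{\pm7}&\alpha_4=-\frac4{3\sqrt5}&\sqrt5/15\\[3pt]\hline
\text{odd}&\zeta^{\pm1}&\beta_2=\frac r{10},\ \beta_4=\frac1{\sqrt5}&(\sqrt5-r)/20\\[3pt]
\text{odd}&\zeta^{\pm2}&\beta_2=\frac r{10},\ \beta_3=\frac1{\sqrt5}&(\sqrt5-r)/20\\[3pt]
\text{odd}&\omega^{\pm1}&\beta_1=\frac16&1/6
\end{array}
\]
\caption{There is one object for each twist and each choice of the signs $r,\tilde r=\pm1$ that occur in its line.}\label{tab:rows}
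\end{table}

\begin{proof}
An integral vector of norm one is an object up to sign. The function $S_{0,X}$ is positive, and by \eqref{eq:vectors} it is a combination of the coordinate functions. So if integral vectors of norm one span the coordinate functions on a sector, they exhaust that sector, and positivity fixes their signs. In particular, a sector is empty if all coordinate functions vanish on it.

On an even sector of order five, $Sx_{15}$ is a sum of four orthogonal terms of squared norm $\frac14$. Passing to $x_{15}'$, $\eps x_{15}$ and $\eps x_{15}'$ changes the signs of these terms according to a Hadamard matrix. We get four orthonormal integral vectors. On an even sector of order three there are two terms of squared norm $\frac12$, and on the sectors $\xi^{\pm2},\xi^{\pm7}$ there is one term of norm one.

On an odd sector of order five, $Sx_{20}$ and $Sx_{20}'$ are orthonormal. On an odd sector of order three, $Sx_{12}=-6\beta_1$ has norm one. Solving for the coordinates gives Table~\ref{tab:rows}. By Lemma~\ref{lem:levels}, the only other possible twists are those stated.

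Call $\sum S_{0,X}^2$ the \emph{mass} of a set of objects. The even and the odd objects each have mass $\frac12$, because $\sum\eps(X)S_{0,X}^2=0$. The old odd objects have mass $\frac{267}{1800}$. The odd objects of the table and their $g$-translates have mass $\frac{632}{1800}$. This leaves $\frac1{1800}$.

An odd object of twist $\pm i$ would have $4S_{0,X}=-(Sx_{12})_X\in\mathbb{Z}$, and hence mass at least $\frac1{16}$. So there is none.

On even objects of twist $-1$ or $\pm i$, the only non-zero coordinate is $\alpha_1$, and $4S_{0,X}=-4\alpha_1=-Sx_{12}$ is a positive integer. By Lemma~\ref{lem:block},
\[
\sum_X(1-\theta_X)(4\alpha_1(X))^2=2 .
\]
So there is either one such object, of twist $-1$, or two, of twists $i$ and $-i$. They have $S_{0,X}=\frac14$.

In the first case, the objects with $\theta^2=\omega^{\pm1}$, $\zeta^{\pm2}$, $\zeta^{\pm1}$ have masses $\frac{30}{225}$, $\frac{34}{225}$, $\frac{54}{225}$. Those of order $15$ have mass $\frac{20}{225}$, and all others have $\theta^2=1$. Summing gives $\sum\theta_X^2S_{0,X}^2=(7+\sqrt5)/30$.

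In the second case, the old even objects have mass $\frac{203}{1800}$, and the new even objects found so far have mass $\frac{697}{1800}$. So there are no other even objects. The even objects form $17$ free $g$-orbits and six fixed points.

The matrix $S$ maps the $g$-anti-invariant vectors on even objects isomorphically onto the $g$-invariant vectors on odd objects. So the odd objects form $17$ orbits, all free. We have found $6+10$ of them. One orbit $\{Q,gQ\}$ remains, with $\theta_Q=1$ and $S_{0,Q}=\frac1{60}$.

The first equation in \eqref{eq:gram} determines the row of $Q$ on $V^-$ up to sign. Positivity fixes the sign, and \eqref{eq:sharp} gives the row on $V^o$.
\end{proof}

\subsection{The remaining entries}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $S$ and $\tilde S$ belong to two $H_4$-data with an object of twist $i$. By Lemma~\ref{lem:block} and Proposition~\ref{prop:objects}, we may identify their $74$ objects so that $T$, $g$, $\eps$ and all rows agree.

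A new object is determined by its row and its twist. The permutation $S^2$ fixes the old objects and preserves rows and twists. So $S^2=1$ and $S$ is real, and likewise for $\tilde S$.

For new $X$, let $\bar X$ have the same row and the inverse twist. For old $X$ put $\bar X=X$. Let $U_+$ and $U_-$ be the eigenspaces of $X\mapsto\bar X$. Put $C_k=\frac12(T^k+T^{-k})$, and let
\[
\cY=\{y\in U_+\mid Sy=\tilde Sy\in U_+\}.
\]
We first show that $\cY=U_+$.

The space $\cY$ is stable under $g$ and $\eps$. It contains the old objects and $SV$. For $y\in V$ we have $STSy=T^{-1}Sy$. Taking real parts shows that $S$ fixes $C_1Sy$, so $C_1SV\subset\cY$.

The vector $Se_8^-$ has squared norm $\frac12$. By \eqref{eq:e8}, the old objects account for $\frac38$. The rest is supported on $Q+gQ$. Using $Se_8^-$ and $C_1Se_8^-$, we get $Q,gQ\in\cY$. So $\cY$ contains all objects of twist $\pm1$.

Let $y\in V$ have level $3$, $4$ or $5$. Using $Sy$ and $C_1Sy$, we see that $\cY$ contains the restriction of $Sy$ to each pair of twists $\{\theta,\theta^{-1}\}$. Now apply $g$ and $\eps$. It follows that $\cY$ contains the restrictions of all coordinate functions, except possibly $\alpha_4$, to each pair of conjugate sectors.

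Let $P=Sv_4$. Let $P_3,P_5,P_{15}$ be its parts on the twists of order $3,5,15$. Let $Z\in U_+$ be the sum of the two objects of twist $\xi^{\pm2}$ minus the sum of the two of twist $\xi^{\pm7}$. To prove $\cY=U_+$ it remains to show that $P_3,P_5,P_{15},Z\in\cY$.

For $k$ prime to $60$, let $\sigma_k$ be a field automorphism which raises $60$-th roots of unity to the $k$-th power. By Galois symmetry \cite{CG94}, $\sigma_k(S)=G_k^{-1}S$ for a signed permutation matrix $G_k$. It sends an object to one whose row is, up to sign, the $\sigma_k$-conjugate row. Apply $\sigma_k$ to $STP=T^{-1}P$ and take real parts. This gives
\begin{equation}\label{eq:Gk}
SC_kP=G_kC_kP .
\end{equation}
Let $U''$ be the space of combinations of the four objects of order $15$ with coefficient sum zero. Write $C_kP=P^{(k)}+c_kZ$ with $P^{(k)}\perp U''$.

On old objects, $G_k$ is determined by \eqref{eq:galois}. The only coincidences among the rows of new even objects are between $X$ and $\bar X$, and among the four objects of order $15$. So $G_k$ preserves $U''$, and $G_kP^{(k)}$ lies in $U_+$ and is the same for both data.

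For $k=19$ we have $G_{19}P^{(19)}=P^{(19)}=P^{(1)}$ and $c_{19}=-c_1\neq0$. Subtracting \eqref{eq:Gk} for $k=19$ from the same equation for $k=1$ gives $2SZ=Z+G_{19}Z$. As $S$ preserves norms, $SZ=Z$. For $k=17$ we get
\[
SP^{(17)}=G_{17}P^{(17)}+c_{17}(G_{17}Z-Z).
\]
The two terms are orthogonal, and the first already has the full norm. So the second vanishes.

Hence $Z,P^{(1)},P^{(17)}\in\cY$. Modulo objects of twist $1$, the vectors $P$, $P^{(1)}$, $P^{(17)}$ have the following coefficients in $P_3,P_5,P_{15}$:
\[
(1,1,1),\qquad\bigl(-\tfrac12,\tfrac{\sqrt5-1}4,\tfrac{1-\sqrt5}8\bigr),\qquad\bigl(-\tfrac12,-\tfrac{\sqrt5+1}4,\tfrac{1+\sqrt5}8\bigr).
\]
These are linearly independent, so $\cY=U_+$.

Both $S$ and $\tilde S$ therefore preserve $U_-$. Put $D=(T-T^{-1})/2i$. This operator is injective on $U_-$ and maps $U_+$ onto $U_-$. The real part of $STS=T^{-1}ST^{-1}$ is
\[
DSD=C_1SC_1-SC_1S .
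\]
On $U_+$ the right-hand side is the same for $S$ and $\tilde S$. So $S=\tilde S$ on $U_-$ as well.
\end{proof}

\section{The types $H_3$ and $H_4$}\label{sec:h34}

We treat the small cells first. For the middle cell we then apply Theorem~\ref{thm:unique} to both sides of the conjecture.

\subsection{The small cells}

Outside the middle cell of $H_4$, the Grothendieck ring of $\cH_W^h$ is one of three rings; see \cite[\S5]{RT} and \cite{MMMTZ}.
\begin{itemize}
\item It is the Fibonacci ring for $a=1,6$ in $H_3$ and for $a=1,2,22,31$ in $H_4$.
\item It is $\mathbb{Z}[\mathbb{Z}/2\mathbb{Z}]$ for $a=3$ in $H_3$ and for $a=3,18$ in $H_4$.
\item It is $\mathbb{Z}$ for all other cells.
\end{itemize}

\begin{theorem}\label{thm:small}
In these three cases, $\cH_W^h$ is respectively the unitary Fibonacci category, the category $\mathrm{Vec}^\alpha(\mathbb{Z}/2\mathbb{Z})$ with non-trivial cocycle $\alpha$, and $\mathrm{Vec}$.
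\end{theorem}

\begin{proof}
Only one of the two categories with Fibonacci fusion rules is unitary. So the first case follows from Theorem~\ref{thm:unitary}. The third case is clear.

In the second case, Proposition~\ref{prop:invertible} gives $\delta_{w_0}b_d\equiv\pm v^kb_x$ modulo lower cells, for some $x\in h$. The central element $\delta_{w_0}$ acts on each $E\in\cF$ by $\pm v^k$. Taking determinants gives $k=-\ell(w_0)\chi_E(s)/\chi_E(1)$ for a reflection $s$.

In $H_3$ we have $\ell(w_0)=15$ and $\chi_E(s)=0$. In $H_4$ we have $\ell(w_0)=60$, $\chi_E(1)=16$ and $\chi_E(s)=\pm4$. In both cases $\ell(w_0)+k$ is odd.

The ring involution $v\mapsto-v$, $\delta_s\mapsto-\delta_s$ sends $b_w$ to $(-1)^{\ell(w)}b_w$. Hence $\ell(x)-\ell(d)\equiv\ell(w_0)+k$ is odd. So $x\neq d$, and Proposition~\ref{prop:sign} shows that the cocycle is non-trivial.
\end{proof}

\subsection{The center of the middle cell}

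\begin{proposition}\label{prop:center}
For the middle cell of $H_4$, the modular data of $\cZ(\cC)$ form an $H_4$-datum with an object of twist $i$.
\end{proposition}

\begin{proof}
(A1). This follows from Section~\ref{sec:center}. Indeed, \eqref{eq:mult} for a Duflo involution says that $SL_j$ is the class of the induced unit, which is $L_j$.

(A2). Integrality follows from \eqref{eq:mult}, since $\psi(\delta_w)$ has integer coefficients at $v=1$. A regular element $w$ of order $m$ is conjugate to the image of a power of a root of $\pi$ \cite{BM97}. This braid $\beta$ can be chosen with $\beta^m$ a power of $\pi$. By Theorem~\ref{thm:periodic}, $\theta^m$ is constant on the support of $Sx_w$.

We have $\langle Sx_w,L_3\rangle=\langle x_w,L_3\rangle$. For
\[
x_1,\ \eps x_1,\ x_4,\ x_6,\ \eps x_6,\ x_{12},\ x_{10},\ \eps x_{10},\ x_{20},\ x_{15},\ \eps x_{15}
\]
and their conjugates, this number is $436,84,-4,6,-2,2,19,-9,1,3,1$ respectively. So the support contains a principal object, and the constant is $1$.

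(A3). The cell of $a$-value $6$ in the parabolic subgroup $H_3$ lies in $c$. One of its $H$-cells $\{d,x\}$ spans a unitary Fibonacci subcategory of $\cC$. For simple $X\in\cZ(\cC)$, the summands $B_d$ and $B_x$ of $X$ form an object in the center of this subcategory, with twist $\theta_X$. If this object is non-zero, then $\theta_X\in\{1,\zeta^{\pm2}\}$.

Let $N_3$ and $N_{3'}$ be the vectors whose $[ij]$-coefficients are the multiplicities of $3$ and $3'$ in $i\otimes j$. By Mackey's formula, these are the multiplicities in $[ij]|_{H_3}$ of the two representations belonging to that cell of $H_3$. Restriction to a parabolic subgroup does not increase $a$-values. Comparing leading coefficients of the characters at $b_d$ and $b_x$ therefore gives
\[
\sum_E\chi_E(j_d)E=N_3+N_{3'},\qquad\sum_E\chi_E(j_x)E=\ph N_3+\ph'N_{3'},
\]
up to exchanging $\ph$ and $\ph'$. The tensor product rules of $G$ give $N_3-N_{3'}=n$. So (A3) follows from \eqref{eq:mult}.

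(A4). Let $g$ be the invertible object attached to $K_{w_0}$ by Proposition~\ref{prop:invertible}. Its class acts on $E$ by $\pm\eps(E)$, with a sign independent of $E$. It acts on $[3'4]$ by its dimension, so the sign is positive.

It remains to exclude the second alternative of Theorem~\ref{thm:unique}. Take a left cell of type $L_1$. Then $\cH_W^h$ has $\langle L_1,L_1\rangle=14$ simple objects and global dimension $f=120\ph^6$. By \cite[Theorem 4.1]{NS07}, the Frobenius--Schur indicator of $B_x$ is
\[
\nu_2(B_x)=\sum_X\theta_X^2S_{0,X}[X:B_x]\in\{0,\pm1\}.
\]
Multiply by $\dim B_x$ and sum over $x\in h$. The Cauchy--Schwarz inequality gives
\[
f\sum_X\theta_X^2S_{0,X}^2=\sum_{x\in h}\nu_2(B_x)\dim B_x\leq\sqrt{14f}.
\]
Since $\sqrt{14/f}<\frac1{10}<(7+\sqrt5)/30$, some object has twist $i$.
\end{proof}

\subsection{Malle's matrix}\label{sub:malle}

Let $\cX$ be the family of $74$ unipotent characters of $H_4$, with degrees $\Deg_\rho$ from \cite{Lu93}, and with the Frobenius eigenvalues and Fourier matrix $F=F_W^c$ from \cite{Ma94}. For $E\in\cF\subset\cX$, the degree is the generic degree and the eigenvalue is $1$. We quote the following properties of these data from the literature.
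\begin{enumerate}
\item $F$ is real, symmetric and orthogonal, and $(F\Fr)^3=1$. Its special row is positive, and its Verlinde numbers are non-negative integers. Moreover $\Deg_\rho=\sum_{E\in\cF}F_{\rho,E}\Feg_E$, where $\Feg_E$ is the fake degree. See \cite{Ma94} and \cite[Theorem 6.9]{GM03}.
\item $F$ fixes the left cell vectors \cite[property (P3)]{Mar13}.
\item If $\mu$ is a root of unity of regular order $m$, then $\Deg_\rho(\mu)$ is an integer. If it is non-zero, then $\Fr(\rho)^m=1$. This is the description of the principal $\mu$-series, specialized to the present family; see \cite{BM93,BMM14}.
\item The degrees in $\cX$ are permuted up to sign by $q\mapsto-q$ (Ennola duality).
\item The degrees vanishing to order exactly two at $q=1$ belong to the Harish-Chandra series of $I_2(5)$, whose eigenvalues are $\zeta^{\pm2}$.
\item The eigenvalue $i$ occurs in $\cX$.
\end{enumerate}
The last three items are contained in the tables of \cite{Lu93,Ma94}.

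\begin{proposition}\label{prop:malle}
The pair $(F,\Fr)$ is an $H_4$-datum with an object of twist $i$.
\end{proposition}

\begin{proof}
By (1) it is a modular datum. Only the special fake degree has a term $q^6$. So $F_{0,E}=1/f_E$, and (2) completes (A1).

If $w$ is regular for the eigenvalue $\mu$, then $\Feg_E(\mu)=\chi_E(w)$ by \cite{Sp74}. Thus $(Fx_w)_\rho=\Deg_\rho(\mu)$, and (3) gives (A2).

By (4) there is a $g$ with $\Deg_g(q)=\pm\Deg_0(-q)$. Evaluate this at the regular eigenvalues. Since the regular vectors form a basis, we get $F_{g,E}=\pm\eps(E)F_{0,E}$ with a sign independent of $E$. Positivity of $F_{g,0}$ gives (A4).

For (A3), let $\rho\notin\cF$. By Molien's formula,
\[
\Deg_\rho(q)=\prod_{d\in\{2,12,20,30\}}(1-q^d)\cdot\frac1{|W|}\sum_{w\in W}\frac{(Fx_w)_\rho}{\det(1-qw)} .
\]
The classes of rotations with a fixed vector have equal traces $(\tau,\tau)$. Call their vectors $y_\tau$, for $\tau=2,0,1,\ph,\ph'$. They satisfy
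\begin{gather*}
y_2=8L_1+10L_2+6L_3,\qquad y_0=2L_2-2L_3,\qquad y_1=2L_1-2L_2,\\
y_\ph+y_{\ph'}=2L_3-4L_1,\qquad y_\ph-y_{\ph'}=2\sqrt5\,n .
\end{gather*}
By (2), only the last two classes can contribute to the pole at $q=1$, with the opposite values $\pm\sqrt5\,(Fn)_\rho$. These classes have the same size and different rotation angles. So if $(Fn)_\rho\neq0$, the pole has order two, and $\Deg_\rho$ vanishes to order exactly two. Now (5) gives (A3), and (6) gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The dihedral case is proved in \cite[\S4]{RT}.

For the small cells of $H_3$ and $H_4$, the categories in Theorem~\ref{thm:small} are the candidates whose centers have the Fourier matrices of \cite{BM93} as $S$-matrices; see \cite[\S5]{RT}. Their centers have twists $(1,1,\zeta^2,\zeta^{-2})$, $(1,1,i,-i)$ and $(1)$. These are the Frobenius eigenvalues of the corresponding families.

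For the middle cell, combine Propositions~\ref{prop:center} and~\ref{prop:malle} with Theorem~\ref{thm:unique}.
\end{proof}

\begin{remark}\label{rem:pivotal}
In types $H_3$ and $H_4$ the result does not depend on our choice of spherical structure. A second pivotal structure on $\cH_W^h$ would give a second $E$ with maximal $f_E$. This happens only for $\mathrm{Vec}^\alpha(\mathbb{Z}/2\mathbb{Z})$. There the other structure changes $S$ and $T$ by the relabelling given by the non-trivial object of twist $1$.
\end{remark}

\end{document}
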